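\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\PCurr}{\mathbb{P}\mathrm{Curr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Stab}{Stab}
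\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ov}{ov}

\begin{document}

\title{Enlarging hyperbolic extensions of hyperbolic groups by ping-pong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-elementary hyperbolic group, let $\Gamma\le H\le\Out(G)$, and suppose that the extension of $G$ by $\Gamma$ is hyperbolic. We determine exactly when $\Gamma$ can be enlarged inside $H$ to a free product $\Gamma*\ZZ$ whose extension is still hyperbolic. For torsion-free $\Gamma$, the only obstruction is a virtually $H$-invariant subgroup of $G$ on which $\Gamma$ has finite index in $H$. Neither irreducibility nor convex cocompactness is assumed, and $\Gamma$ is not replaced by a subgroup of finite index. The case where $G$ is free and $\Gamma$ is cyclic sharpens Uyanik's subgroup alternative.
\end{abstract}

\maketitle

\section{Introduction}

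Let $G$ be a non-elementary hyperbolic group, possibly with torsion. The preimage $E_\Gamma\le\Aut(G)$ of a subgroup $\Gamma\le\Out(G)$ fits into an exact sequence
\[
1\longrightarrow\Inn(G)\longrightarrow E_\Gamma\longrightarrow\Gamma\longrightarrow1,
\]
where $\Inn(G)$ is $G$ modulo its finite center. We say that $\Gamma$ \emph{has hyperbolic extension} if $E_\Gamma$ is hyperbolic. An infinite cyclic group $\langle\varphi\rangle$ has hyperbolic extension exactly when $\varphi$ is \emph{atoroidal}, that is, when no conjugacy class of infinite order elements is $\varphi$-periodic. See \cite{BF92,Br} for free groups and \cite[Corollary 5.3]{DKM} in general. This paper answers the following question:
\begin{center}
\emph{If $\Gamma\le H\le \Out(G)$ and $\Gamma$ has hyperbolic extension,\\ when does $H$ contain a free product $\Gamma*\ZZ$ with hyperbolic extension?}
\end{center}

Nonabelian free groups with hyperbolic extension were first obtained from high powers of pseudo-Anosov classes \cite{Mo97} and of fully irreducible atoroidal automorphisms \cite{BFH,KL}. Uyanik \cite[Theorem 1.1]{Uy} removed irreducibility. His alternative says that a subgroup $H\le\Out(F_N)$ with an atoroidal element either is virtually cyclic on a minimal invariant free factor, or contains a copy of $F_2$ with hyperbolic extension. Clay and Uyanik \cite{CU} then showed that $H$ has an atoroidal element unless it virtually fixes a nontrivial conjugacy class. Building on \cite{Gh}, Ghosh and G\"ultepe \cite[Theorem 1.1]{GG} characterized, in terms of laminations, the tuples in $\Out(F_N)$ whose high powers generate a free group with hyperbolic extension. The results we know that keep a prescribed group $\Gamma$ intact concern convex cocompact groups. Dowdall and Taylor \cite[Theorem 9.4]{DT} treat finite $\Gamma$, and Abbott and Hull \cite[Theorem 6.10]{AH} combine a convex cocompact $\Gamma$ with a random subgroup; see also \cite{TT}.

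Call a subgroup $A\le G$ \emph{$H$-periodic} if it is infinite and finitely generated, and the stabilizer $H_A$ of its conjugacy class $[A]$ has finite index in $H$. Let $Z(A)\le\Out(G)$ consist of the classes of automorphisms that fix $A$ pointwise. The \emph{restriction} of $H$ to $A$ is
\[
H|_A=H_A/(H\cap Z(A)),
\]
and for $\Gamma\le H$ we regard $\Gamma|_A$ as a subgroup of $H|_A$. When $A$ is a free factor, $H|_A$ is the usual image in $\Out(A)$.

\begin{theorem}\label{main}
Let $G$ be a non-elementary hyperbolic group and $H\le\Out(G)$ any subgroup. Let $\Gamma\le H$ be a torsion-free subgroup, possibly trivial, with hyperbolic extension. Then exactly one of the following holds:
\begin{enumerate}
\item There is an $H$-periodic subgroup $A\le G$ such that $\Gamma|_A$ has finite index in $H|_A$.
\item There is $\psi\in H$ of infinite order such that $\langle\Gamma,\psi\rangle=\Gamma*\langle\psi\rangle$ and this group has hyperbolic extension.
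\end{enumerate}
\end{theorem}

Taking $\Gamma$ trivial and then cyclic gives the following. Finite groups count as virtually cyclic.

\begin{corollary}\label{alternative}
A subgroup $H\le\Out(G)$ contains a copy of $F_2$ with hyperbolic extension if and only if there is no $H$-periodic subgroup $A$ with $H|_A$ virtually cyclic. In that case \emph{every} atoroidal element of $H$ belongs to a basis of such a copy of $F_2$.
\end{corollary}

\begin{remark}
If $G$ is torsion-free and $H$ has an atoroidal element, then the obstruction $A$ can be taken to be a minimal $H$-periodic free factor (Proposition \ref{factor}). Inside $\IA_N(\ZZ/3)$, where the argument of \cite{Uy} takes place, periodic free factors are invariant \cite{HM}. So Corollary \ref{alternative} contains Uyanik's alternative. Theorem \ref{main} strengthens it in three ways: $G$ need not be free, an arbitrary prescribed $\Gamma$ takes the place of a cyclic group, and no power or finite index subgroup of $\Gamma$ is taken. No result of \cite{Uy} is used below.
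\end{remark}

Torsion in $\Gamma$ creates further obstructions, and we determine these too.

\begin{theorem}\label{torsion}
Let $\Gamma\le H\le \Out(G)$, where $\Gamma$ is nontrivial and has hyperbolic extension. Conclusion \textup{(2)} of Theorem \ref{main} holds if and only if, for every $H$-periodic subgroup $A$,
\begin{enumerate}
\item[(a)] $\Gamma|_A$ has infinite index in $H|_A$, and $H|_A$ is not virtually cyclic; and
\item[(b)] no $\gamma\in\Gamma\setminus\{1\}$ of finite order satisfies $\gamma^{-1}s\gamma s^{-1}\in Z(A)$ for all $s$ in a finite index subgroup of $H$.
\end{enumerate}
If two such subgroups $\Gamma_1,\Gamma_2$ satisfy \textup{(a)} and \textup{(b)}, then for some $\psi\in H$ the groups $\Gamma_1$ and $\psi\Gamma_2\psi^{-1}$ generate their free product, and it has hyperbolic extension.
\end{theorem}

The difficulty is that $\Gamma$ need not be convex cocompact, so the free factor graph does not tell us how the ending laminations of $\Gamma$ meet those of other automorphisms. The next result does. Here $\Lambda_\Gamma$ is the union of the ending laminations of $\Gamma$, and the carrier of $\Lambda$ is a finitely generated subgroup of $G$ canonically attached to $\Lambda$. Both are defined in Section \ref{dynamics}.

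\begin{theorem}\label{rigidity}
Let $\varphi\in\Out(G)$ be atoroidal, let $\Lambda$ be a minimal sublamination of its attracting lamination, and let $K$ be the carrier of $\Lambda$. If $\Gamma\le\Out(G)$ has hyperbolic extension, then
\[
\{\alpha\in\Out(G)\mid\alpha\Lambda\cap\Lambda_\Gamma\ne\emptyset\}
\]
is a finite union of double cosets $\Gamma\beta Z(K)$.
\end{theorem}

For $H=\Out(F_N)$ all the obstructions vanish:

\begin{corollary}\label{free}
Let $N\ge3$. If $\Gamma_1,\Gamma_2\le\Out(F_N)$ have hyperbolic extension, then $\Gamma_1$ and some conjugate of $\Gamma_2$ generate their free product, and it has hyperbolic extension. In particular, no subgroup of $\Out(F_N)$ is maximal among those with hyperbolic extension.
\end{corollary}

\section{Preliminaries}

\subsection{Markings and overlaps}

Fix a Cayley graph $X$ of $G$. A \emph{line} is an unordered pair of distinct points of $\partial G$. The group $G$ acts cocompactly on the space $\partial^2G$ of lines. A \emph{lamination} is a closed $G$-invariant set of lines, which are called its leaves. Every nonempty lamination contains a minimal nonempty one.

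As in \cite{Mo96}, we use triples of boundary points in place of points of $X$. Let $T$ be the space of triples of distinct points of $\partial G$. Each $t\in T$ has a nonempty, uniformly bounded set of \emph{centers}: the vertices within a fixed large distance of all geodesics joining two points of $t$. Let $d(t,t')$ be the Hausdorff distance between the sets of centers. For $\alpha\in\Out(G)$ represented by $\Phi$, put
\[
d_\alpha(t,t')=d(\Phi^{-1}t,\Phi^{-1}t').
\]
This $G$-invariant pseudometric does not depend on $\Phi$, and we refer to $\alpha$ as a \emph{marking}. The identity $(T,d_\alpha)\to(T,d_\beta)$ is a quasi-isometry with constants depending only on $\alpha^{-1}\beta$.

For a line $\ell=\{a,b\}$ let $\hat\ell=\{(a,b,z)\mid z\ne a,b\}\subset T$. Projecting $\Phi^{-1}z$ to a parametrized geodesic from $\Phi^{-1}a$ to $\Phi^{-1}b$ gives a \emph{coordinate} $p_\alpha\colon\partial G\to[-\infty,\infty]$ along $\ell$, with $p_\alpha(a)=-\infty$ and $p_\alpha(b)=\infty$. For $t=(a,b,z)$ we write $p_\alpha(t)=p_\alpha(z)$. The \emph{overlap} of $\ell'=\{a',b'\}$ on $\ell$ is the interval between $p_\alpha(a')$ and $p_\alpha(b')$. We measure it by
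\[
\ov_\alpha(\ell,\ell')=d_\alpha\big((a,b,a'),(a,b,b')\big),
\]
which is set to $\infty$ when the lines share an endpoint. Approximation by trees and stability of quasigeodesics give a constant $D\ge1$, depending only on $X$, with the following standard properties.
\begin{enumerate}
\item[(G1)] On $\hat\ell$, the numbers $d_\alpha(t,t')$ and $|p_\alpha(t)-p_\alpha(t')|$ differ by at most $D$. The set $p_\alpha(\hat\ell)$ meets every interval of length $D$.
\item[(G2)] Every triple has a neighborhood of $d_\alpha$-diameter at most $D$. If $\ell_m\to\ell$ and $\ell_m'\to\ell'$, then $\liminf\ov_\alpha(\ell_m,\ell'_m)\ge\ov_\alpha(\ell,\ell')-D$.
\item[(G3)] Lines with $\ov_\alpha\ge D$ stay $D$-close along their overlap. If $p_\alpha(z)$ lies in the overlap at distance at least $D$ from its ends, then $d_\alpha((a,b,z),(a',b',z))\le D$. Conversely, if $\hat\ell'$ comes within $e$ of both $t,t'\in\hat\ell$, then the overlap contains all points between $p_\alpha(t)$ and $p_\alpha(t')$ at distance at least $e+D$ from both.
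\item[(G4)] For each $r$ there is $r'$, depending only on $r$ and $\alpha^{-1}\beta$, such that $p_\alpha(z')-p_\alpha(z)\ge r'$ implies $p_\beta(z')-p_\beta(z)\ge r$.
\end{enumerate}

\subsection{Geodesic currents}

A \emph{current} is a $G$-invariant Radon measure on $\partial^2G$. An element $g$ of infinite order has a counting current $\eta_g=\sum_{u\in G/\langle g\rangle}\delta_{u\{g^{-\infty},g^{\infty}\}}$. By Bonahon \cite{Bon}, the space $\PCurr(G)$ of projective classes of nonzero currents is compact, and the classes of counting currents are dense in it.

Fix a continuous compactly supported function $f\ge0$ on $\partial^2G$ such that the translates of $\{f>0\}$ cover $\partial^2G$. Put $\|\mu\|=\int f\,d\mu$ and $\|\mu\|_\alpha=\|\alpha^{-1}\mu\|$. For any $t\in T$, the $\mu$-mass of the lines passing within $d_\alpha$-distance $D$ of $t$ is at most a uniform multiple of $\|\mu\|_\alpha$. The norm $\|\eta_g\|$ is comparable, up to uniform factors, to the stable translation length $\tau(g)$ of $g$ on $X$.

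\subsection{Flaring}

A \emph{path} is a sequence $(\alpha_k)$ in $\Out(G)$ indexed by an interval of $\ZZ$. Its \emph{steps} are the elements $\alpha_k^{-1}\alpha_{k+1}$, and the word of steps determines the path up to left translation. Along a path we write $d_k$, $p_k$, $\ov_k$ and $\|\cdot\|_k$.

\begin{definition}
A family of paths \emph{flares} if its steps lie in a finite set and there is $w$ such that
\begin{equation}\label{local}
\max_{|i-k|\le w}\|\mu\|_i\ge2\|\mu\|_k
\end{equation}
for every path in the family, every current $\mu$, and every $k$ at distance at least $w$ from the ends.
\end{definition}

One step changes $\|\mu\|_k$ by a bounded factor. Given $i\le k\le j$, apply \eqref{local} repeatedly, starting at $k$, until the index comes within $w$ of $i$ or $j$. This shows that for every $a>1$ there is $n$ with
\begin{equation}\label{strong}
\max(\|\mu\|_i,\|\mu\|_j)\ge a\|\mu\|_k\qquad\text{whenever } i\le k-n,\ j\ge k+n.
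\end{equation}
It also shows that $\|\mu\|_k$ is at most a uniform multiple of $\max(\|\mu\|_i,\|\mu\|_j)$ for all $i\le k\le j$. No nonzero current is bounded along a bi-infinite flaring path.

\begin{lemma}\label{metric}
For a flaring family there are $n$ and $M\ge D$ such that, for all $t,t'\in T$,
\begin{equation}\label{M}
d_k(t,t')\ge M\quad\Longrightarrow\quad\max\big(d_{k-n}(t,t'),d_{k+n}(t,t')\big)\ge3d_k(t,t').
\end{equation}
\end{lemma}

\begin{proof}
There are a finite set $F\subset G$ and a constant $c$ such that $\max_{u\in F}\tau(gu)\ge|g|/c-c$ for all $g\in G$ \cite{DGLM}. Hence there is $g\in G$ with $d_k(gt,t')$ uniformly bounded and $\tau(\alpha_k^{-1}g)\ge d_k(t,t')/c-O(1)$. By \eqref{strong} for $\eta_g$, a uniform $n$ satisfies $\max_\pm\tau(\alpha_{k\pm n}^{-1}g)\ge4c\,\tau(\alpha_k^{-1}g)$. Finally,
\[
\tau(\alpha_{k\pm n}^{-1}g)\le d_{k\pm n}(t,gt)\le d_{k\pm n}(t,t')+O_n(1).
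\]
So \eqref{M} holds for large $M$.
\end{proof}

Growth propagates in \eqref{M}: if $d_{k+n}\ge M$ and $d_k<3d_{k+n}$, then $d_{k+(m+1)n}\ge3d_{k+mn}$ for all $m\ge1$ in range. The same holds backwards.

The next statement is a reformulation of the combination theorem of Mj and Sardar. Compare the conjugacy flaring of \cite{DT}.

\begin{proposition}\label{criterion}
A subgroup $\Gamma\le\Out(G)$ has hyperbolic extension if and only if $\Gamma$ is hyperbolic and the geodesics of a Cayley graph of $\Gamma$ flare.
\end{proposition}

\begin{proof}
By \cite{Mo96} and \cite[Theorem 4.3, Proposition 5.8]{MS}, $E_\Gamma$ is hyperbolic if and only if $\Gamma$ is hyperbolic and the following holds. For each $\kappa$ there are $n,M$ and $\lambda>1$ such that any two $\kappa$-quasi-isometric lifts of a geodesic of length $2n$, at fiber distance at least $M$ over the midpoint, are at least $\lambda$ times as far apart over one endpoint.

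A triple $t$ defines a uniformly quasi-isometric lift: over $\gamma$, take a representative $\Phi$ such that $1$ is a center of $\Phi^{-1}t$. The lifts defined by $t,t'$ are at fiber distance $d_\gamma(t,t')+O(1)$. Over a geodesic of length $2n$, every $\kappa$-quasi-isometric lift is within $O_{\kappa,n}(1)$ of one of these. Hence \eqref{M} implies the condition of Mj and Sardar.

Conversely, apply their condition to $t$ and $g^mt$, divide by $m$, and let $m\to\infty$. This gives $\max_\pm\tau(\alpha_{k\pm n}^{-1}g)\ge\lambda\tau(\alpha_k^{-1}g)$. Since growth propagates, we can make $\lambda$ as large as we like by increasing $n$. So \eqref{local} holds for counting currents, and by density for all currents.
\end{proof}

All our ping-pong arguments rest on a compactness argument in the style of Ma\~n\'e \cite{Ma}.

\begin{lemma}\label{compact}
Let $\calP$ be a closed, shift-invariant set of bi-infinite words in a finite alphabet whose letters represent elements of $\Out(G)$. Suppose that no nonzero current is bounded along the path of a word in $\calP$. Then for some $w$, the words all of whose subwords of length $2w$ occur in $\calP$ define a flaring family.
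\end{lemma}

\begin{proof}
Normalize paths by $\alpha_0=1$. The open sets $\{\|\mu\|_i>2\|\mu\|_0\}$, $i\in\ZZ$, cover the compact space $\calP\times\PCurr(G)$. So those with $|i|\le w$ cover it, for some $w$. This is \eqref{local}, which depends only on a subword of length $2w$.
\end{proof}

\subsection{The structure of $G$}

A \emph{periodic class} of $H\le\Out(G)$ is a conjugacy class of infinite order elements with finite $H$-orbit.

\begin{lemma}\label{structure}
Suppose that some $H\le\Out(G)$ has no periodic class. Then a characteristic finite index subgroup of $G$ is a free product of closed orientable surface groups and a free group. Moreover, if $K\le G$ is finitely generated, $\Psi\in\Aut(G)$ and $\Psi(K)\le K$, then $\Psi(K)=K$.
\end{lemma}

\begin{proof}
For cyclic $H$ the first statement is \cite[Propositions 5.1 and 5.2]{DKM}, and the same proof applies. Namely, a maximal one-ended subgroup $P\le G$ is $H$-periodic. Its canonical JSJ decomposition \cite{Bow} is trivial, since an edge group would give a periodic class. The group $\Out(P)$ is infinite, so $P$ is not rigid \cite{BF95}. Thus $P$ is virtually a surface group, which is all that the proof of \cite[Proposition 5.2]{DKM} uses. A further finite index subgroup makes the surfaces orientable.

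It follows that finitely generated subgroups of $G$ are separable \cite{Sc,Bu}. If $G'$ is characteristic of finite index, then $\Psi(K)G'\le KG'$ have the same index in $G$ and so coincide. Intersecting over all $G'$ gives $\Psi(K)=K$.
\end{proof}

\subsection{Null sets}

We need a version of B.~H.~Neumann's covering lemma for sets more general than cosets. The proof is the maximum principle used in \cite{KM,Ho}.

\begin{lemma}\label{null}
A countable group $H$ carries a finitely additive probability measure $\mean$, defined on all subsets, with the following properties.
\begin{enumerate}
\item Left translates of null sets are null.
\item Let $\Omega$ be an infinite transitive $H$-set, and let $Y_\omega\subset H$, $\omega\in\Omega$, satisfy $sY_\omega=Y_{s\omega}$. Suppose there is $k$ such that for every $h\in H$, and every $h'$ outside a null set depending on $h$, at most $k$ indices $\omega$ have $h,h'\in Y_\omega$. Then every $Y_\omega$ is null.
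\end{enumerate}
In particular, left and right cosets of infinite index subgroups are null.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $H$ of full support. Let $\mean$ be a weak-$*$ limit point in $\ell^\infty(H)^*$ of the Ces\`aro averages of its convolution powers. Then $\mean(Y)=\sum_s\nu(s)\mean(s^{-1}Y)$, which gives (1). In (2), every finite $\Omega'\subset\Omega$ satisfies
\[
\sum_{\omega\in\Omega'}\mean(Y_\omega)^2=\int\Big(\int\sum_{\omega\in\Omega'}1_{Y_\omega}(h)1_{Y_\omega}(h')\,d\mean(h')\Big)d\mean(h)\le k .
\]
So the harmonic function $\omega\mapsto\mean(Y_\omega)$ is square summable. It therefore attains its maximum, is constant, and vanishes. For left cosets of $S$ take $\Omega=H/S$ and $k=1$. A right coset is a left coset of a conjugate.
\end{proof}

Let $\calS$ be a finite subset of an $H$-set. Call $h\in H$ \emph{generic for $\calS$} if it fixes each point of $\calS$ with finite orbit and sends every other point of $\calS$ outside $\calS$. Generic elements exist, by Lemma \ref{null} applied to the finite index subgroup fixing the points of the first kind.

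\section{Dynamics and rigidity of atoroidal automorphisms}\label{dynamics}

\subsection{Ending laminations}

For a path $\rho=(\alpha_k)_{k\ge0}$ define
\begin{align*}
\Lambda(\rho)&=\{\ell\in\partial^2G\mid\textstyle\sup_kd_k(t,t')<\infty\text{ for all }t,t'\in\hat\ell\},\\
\Delta(\rho)&=\{[\mu]\in\PCurr(G)\mid\textstyle\sup_k\|\mu\|_k<\infty\}.
\end{align*}
The first set is a form of Mitra's ending lamination \cite{Mi}. For the second, compare the ending currents of Minsky and Wang \cite{MW}. Both are equivariant under left translation, and both are unchanged if $\rho$ is replaced by a path at finite Hausdorff distance.

If $\Gamma$ has hyperbolic extension, let $\Lambda_\Gamma$ and $\Delta_\Gamma$ be the unions of these sets over the geodesic rays of $\Gamma$ starting at $1$. They are $\Gamma$-invariant, and they are empty when $\Gamma$ is finite. For atoroidal $\varphi$, the rays $(\varphi^{\pm k})_{k\ge0}$ define the \emph{attracting} and \emph{repelling} sets $\Lambda^\pm_\varphi$ and $\Delta_\varphi^\pm$. We put $\Lambda_\varphi=\Lambda_\varphi^+\cup\Lambda_\varphi^-$.

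\begin{lemma}\label{contraction}
Let $\rho$ be a flaring ray. Then $\Lambda(\rho)$ is a lamination with finitely many minimal sublaminations. There are $C\ge D$ and $\lambda>1$, depending only on the flaring family, such that for $\ell\in\Lambda(\rho)$ and $i\le k$:
\begin{enumerate}
\item $d_k(t,t')\le C\lambda^{i-k}d_i(t,t')+C$ for all $t,t'\in\hat\ell$;
\item if $p_k(z')-p_k(z)\ge C$ along $\ell$, then $p_i(z')-p_i(z)\ge\lambda^{k-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since growth propagates and $d_k$ is bounded on each pair in $\hat\ell$, we have
\begin{equation}\label{down}
d_{k+n}\le\max(M,d_k/3)\quad\text{on }\hat\ell,\text{ for all }k .
\end{equation}
This gives (1). By (1), if $d_k(t,t')$ is large then so is $d_j(t,t')$ for all $j\le k$. Then (G4) shows that the sign of $p_j(t')-p_j(t)$ does not change with $j$, and (2) follows after enlarging $C$. By (G2), inequality (1) passes to limits of lines up to an additive error, so $\Lambda(\rho)$ is closed.

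Let $\Lambda_1,\dots,\Lambda_m$ be distinct minimal sublaminations. They are disjoint, so by cocompactness $\ov_0$ is bounded on pairs of leaves from different $\Lambda_i$. By (1), $\ov_k\le C+1$ on all such pairs when $k$ is large. By cocompactness again, there is a number $m_0$, depending only on $C$ and $X$, such that among any $m_0$ lines two have translates with $\ov_k>C+1$. Thus $m<m_0$.
\end{proof}

For atoroidal $\varphi$, inequalities \eqref{M} and \eqref{down} show that $\Lambda^+_\varphi\cap\Lambda_\varphi^-=\emptyset$. We call the finitely many minimal sublaminations of $\Lambda_\varphi$ the \emph{minimal laminations of $\varphi$}.

\begin{lemma}\label{support}
If $\rho$ is a flaring ray and $[\mu]\in\Delta(\rho)$, then $\supp\mu\subset\Lambda(\rho)$.
\end{lemma}

\begin{proof}
By \eqref{strong} with $a=2$, boundedness of $\|\mu\|_k$ forces
\begin{equation}\label{decay}
\|\mu\|_{k+n'}\le\tfrac12\|\mu\|_k\quad\text{for all }k
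\end{equation}
with a uniform $n'$. So $\|\mu\|_k\to0$.

Let $\ell\notin\Lambda(\rho)$, and let $n,M$ be as in \eqref{M}. By (G3) there is $B$ with the following property. If a line passes within $D$ of $t,t'\in\hat\ell$ for $d_k$, then for $d_{k+n}$ it passes within $D$ of every point of $\hat\ell$ that lies between $t$ and $t'$ at distance at least $B$ from both.

Some pair $t_0,t_0'\in\hat\ell$ violates \eqref{down}. So there is $k_0$ such that $l_0=d_{k_0}(t_0,t_0')$ is as large as we please and $d_{k_0+n}(t_0,t_0')\ge3l_0$. Put $k_m=k_0+mn$. Inductively, obtain $t_{m+1},t'_{m+1}\in\hat\ell$ by moving $t_m,t_m'$ towards each other by between $B$ and $B+O(D)$ in the marking $k_{m+1}$. Put $l_m=d_{k_m}(t_m,t'_m)$. If $l_m\ge l_0$ and $d_{k_{m+1}}(t_m,t_m')\ge3l_m$, then
\[
l_{m+1}\ge3l_m-O(1)\ge2l_m\quad\text{and}\quad d_{k_m}(t_{m+1},t'_{m+1})\le l_m+O(1)<3l_{m+1}.
\]
By \eqref{M}, $d_{k_{m+2}}(t_{m+1},t_{m+1}')\ge3l_{m+1}$, so the construction continues indefinitely.

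All lines in some neighborhood $U$ of $\ell$ pass within $D$ of $t_0$ and $t_0'$ for $d_{k_0}$. By the choice of $B$, they pass within $D$ of $t_m$ and $t'_m$ for $d_{k_m}$, for every $m$. Hence $\mu(U)=O(\|\mu\|_{k_m})\to0$, and $\ell\notin\supp\mu$.
\end{proof}

\begin{lemma}\label{periodic}
Let $\varphi$ be atoroidal. A minimal lamination $\Lambda$ is $\varphi$-periodic if and only if it lies in $\Lambda_\varphi$. In that case it is the support of a $\varphi$-periodic point of $\PCurr(G)$.
\end{lemma}

\begin{proof}
The minimal laminations of $\varphi$ are finite in number and permuted by $\varphi$. Conversely, suppose $\varphi^p\Lambda=\Lambda$. Take $\ell\in\Lambda$, and let $F_R$ be the set of $g\in G$ that project into a segment of length $R$ of $\ell$. A subsequence of the measures $R^{-1}\sum_{g\in F_R}\delta_{g^{-1}\ell}$ converges to a nonzero current supported in $\Lambda$. By the Schauder--Tychonoff theorem, $\varphi^p$ has an eigenvector $\mu$ among such currents. The sequence $\|\varphi^{pk}\mu\|$ is geometric, so $[\mu]\in\Delta_\varphi^+\cup\Delta^-_\varphi$. Now apply Lemma \ref{support}.
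\end{proof}

The last assertion of the next lemma is the part of generalized north-south dynamics \cite{Uy} that we need.

\begin{lemma}\label{NS}
If $\Gamma$ has hyperbolic extension, then $\Delta_\Gamma$ is compact and $\Gamma$ acts properly discontinuously on its complement. If $\varphi$ is atoroidal, then $\Delta^\pm_\varphi$ are compact, and for any neighborhoods $U\supset\Delta^+_\varphi$ and $V\supset\Delta_\varphi^-$ we have $\varphi^n(\PCurr(G)\setminus V)\subset U$ for all large $n$.
\end{lemma}

\begin{proof}
Compactness follows from \eqref{decay} and compactness of the set of geodesic rays from $1$. Suppose that geodesics from $1$ to $\gamma_m$ and to $\gamma_m^{-1}$ converge to rays $\rho$ and $\rho'$, that $[\mu_m]\to[\mu]$, and that $\gamma_m[\mu_m]\to[\mu']$. If $\|\gamma_m\mu_m\|\le\|\mu_m\|$ for infinitely many $m$, then for these $m$ the currents $\mu_m/\|\mu_m\|$ are uniformly bounded along the geodesics from $1$ to $\gamma_m^{-1}$. Hence $[\mu]\in\Delta(\rho')$. Otherwise, symmetrically, $[\mu']\in\Delta(\rho)$. Both remaining assertions follow.
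\end{proof}

An \emph{axis} of $\theta\in\Out(G)$ is a bi-infinite path with $\alpha_{k+P}=\theta\alpha_k$ for some $P\ge1$. If an axis flares, then $\theta$ is atoroidal, since a periodic class would give a bounded current. The two halves of the axis then define $\Lambda_\theta^\pm$.

\begin{lemma}\label{product}
Let $\varphi$ be atoroidal. Suppose that $h\in\Out(G)$ sends each minimal lamination of $\varphi$ either to itself or to one that is not a minimal lamination of $\varphi$. Then there is $n_0$ such that the axes of the elements $\varphi^nh$, $n\ge n_0$, with periodic steps $\varphi,\dots,\varphi,h$, form a single flaring family. In particular these elements are atoroidal.
\end{lemma}

\begin{proof}
The hypothesis gives $h\Lambda^+_\varphi\cap\Lambda_\varphi^-=\emptyset$, so $h\Delta_\varphi^+\cap\Delta_\varphi^-=\emptyset$ by Lemma \ref{support}. Apply Lemma \ref{compact} to the set of words in the letters $\varphi,h$ that contain at most one $h$.
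\end{proof}

\subsection{Carriers}

The following groups are an analogue of the return words of symbolic dynamics \cite{Du}. For a line $\ell$, a marking $\alpha$ and $r\ge D$, put
\[
K_{\alpha,r}(\ell)=\langle g\in G\mid\ov_\alpha(\ell,g\ell)\ge r\rangle .
\]
If $\Phi$ represents $\beta$, then $\Phi(K_{\alpha,r}(\ell))=K_{\beta\alpha,r}(\Phi\ell)$.

\begin{lemma}\label{return}
The group $K=K_{\alpha,r}(\ell)$ is finitely generated, and its limit set contains the endpoints of $\ell$. There is a finite set $\calK(r)$ of conjugacy classes of subgroups, independent of $\alpha$ and $\ell$, that contains $\alpha^{-1}[K]$. If $\ell$ lies in the closure of $G\ell'$, then $K_{\alpha,r+2D}(\ell)$ is conjugate into $K_{\alpha,r}(\ell')$.
\end{lemma}

\begin{proof}
We may assume $\alpha=1$. Let $\sigma$ be a geodesic representing $\ell$. Choose $r'$ so that geodesics sharing a segment of length $r'$ have overlap at least $r$. If two segments of $\sigma$ of length $r'$ have the same label, then the element of $G$ taking one to the other lies in $K$. So the number of $K$-orbits of vertices in $K\sigma$ is bounded in terms of $r$. The set $K\sigma$ is uniformly coarsely connected, since each generator moves $\sigma$ to a geodesic passing near $\sigma$. Hence a conjugate of $K$ is generated by elements whose length is bounded in terms of $r$, and $\sigma$ lies in a bounded neighborhood of $K$. For the last statement, apply (G2) to a finite set of defining generators of $K_{\alpha,r+2D}(\ell)$.
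\end{proof}

\begin{lemma}\label{stable}
Let $(\alpha_k)$ be a flaring axis of $\theta$, and let $\ell$ be a leaf of a minimal lamination $\Lambda$ of $\theta$. There is $r_0$, depending only on the flaring family, such that $K(\ell)=K_{\alpha_j,r}(\ell)$ is independent of $j\in\ZZ$ and $r\ge r_0$. For any marking $\beta$ we have $K(\ell)=K_{\beta,r}(\ell)$ for all large $r$. The conjugacy class of $K(\ell)$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Reversing the axis if necessary, assume $\Lambda\subset\Lambda^+_\theta$. Let $C$ be as in Lemma \ref{contraction}, and put $r_0=2C+2D$. Fix $j$ and $r\ge r_0$, and write $K_r=K_{\alpha_j,r}(\ell)$. Choose $m$ large with $\theta^m\Lambda=\Lambda$, and let $\Theta$ represent $\theta^m$. By Lemma \ref{contraction}(1), an overlap on $\ell$ of size at least $2C$ in the marking $\theta^m\alpha_j$ has size at least $r$ in the marking $\alpha_j$. Therefore
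\[
\Theta\big(K_{\alpha_j,2C}(\Theta^{-1}\ell)\big)=K_{\theta^m\alpha_j,2C}(\ell)\le K_r\le K_{r_0}.
\]
By minimality and Lemma \ref{return}, $K_{r_0}$ is conjugate into $K_{\alpha_j,2C}(\Theta^{-1}\ell)$. So some $\Psi\in\Aut(G)$ satisfies $\Psi(K_{r_0})\le K_r\le K_{r_0}$, and Lemma \ref{structure} gives $K_r=K_{r_0}$.

Any two markings are quasi-isometric, so the eventual value of $K_{\beta,r}(\ell)$ as $r\to\infty$ exists for all $\beta$ and is independent of $\beta$. Finally, for two leaves $\ell,\ell'$, each of $K(\ell)$ and $K(\ell')$ is conjugate into the other. By Lemma \ref{structure} they are conjugate.
\end{proof}

\begin{definition}
The \emph{carrier} of $\Lambda$ is the group $K(\ell)$, $\ell\in\Lambda$, up to conjugacy. It is infinite and finitely generated. Its conjugacy class depends $\Out(G)$-equivariantly on $\Lambda$.
\end{definition}

\begin{lemma}\label{trivial}
If $K$ is the carrier of $\Lambda$, then $Z(K)$ fixes $\Lambda$ and every current supported in $\Lambda$.
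\end{lemma}

\begin{proof}
Write $K=K_{1,r}(\ell)$, and let $\Lambda_0$ be the closure of $K\ell$. Each point of $\Lambda_0$ has a neighborhood in which any two lines have overlap at least $r$. This neighborhood meets $K\ell$, so every $g\ell$ in it has $g\in K$. As $G\ell$ is dense in $\Lambda$, it follows that $\Lambda_0$ is open in $\Lambda$, and that $g\Lambda_0$ meets $\Lambda_0$ only for $g\in K$. By minimality, $\Lambda$ is the disjoint union of the sets $g\Lambda_0$ for $gK\in G/K$.

An automorphism $\Phi$ that fixes $K$ pointwise fixes its limit set pointwise, and so fixes every line of $\Lambda_0$. It permutes $G/K$, and it acts on $g\Lambda_0$ as the element $\Phi(g)g^{-1}\in G$. So it preserves $\Lambda$ and every $G$-invariant measure on $\Lambda$.
\end{proof}

\subsection{Rigidity}

The idea behind Theorem \ref{rigidity} is as follows. Two rays that contract the same minimal lamination induce coarsely the same order on its leaves. Recurrence then forces them, at matching times, to induce comparable metrics on the leaves. This bounds the generators of the carrier.

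\begin{proof}[Proof of Theorem \ref{rigidity}]
The set in question is a union of double cosets, by Lemma \ref{trivial}. Replace $\varphi$ by a power that fixes $\Lambda$. Choose $\ell_0\in\Lambda$ with $K=K(\ell_0)$, and a representative $\Phi$ of $\varphi$ that preserves $K$. Let $C$ and $\lambda$ be valid in Lemma \ref{contraction} for $(\varphi^k)$ and for all geodesic rays of $\Gamma$. A constant is \emph{uniform} if it does not depend on the elements $\alpha$ and $j$ chosen below.

By minimality and compactness, for each $r$ every sufficiently long leaf segment of $\Lambda$ runs $D$-close to a translate of each leaf segment of length $r$. Together with (G3), this gives a number $R$ with the following property in the marking $1$.
\begin{enumerate}
\item[$(\ast)$] Let $\ell,\ell_1,\ell_2\in\Lambda$ and $t\in\hat\ell$, and let $I$ be an interval of length $R$ in the overlap of $\ell_2$ on $\ell_1$. Then there is $u\in G$ such that $ut$ is within $O(D)$ of $I$, and the overlaps of $u^{-1}\ell_1$ and $u^{-1}\ell_2$ on $\ell$ both contain the interval of radius $4C$ about the coordinate of $t$.
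\end{enumerate}
Since $\varphi\Lambda=\Lambda$, property $(\ast)$ holds in every marking $\varphi^j$. By Lemma \ref{stable}, $K$ has generators $g_1,\dots,g_m$ such that the overlap of $g_i\ell_0$ on $\ell_0$ contains an interval $I_i$ of length $R$. Fix these, and fix a triple in $\hat\ell_0$.

Now suppose that $\alpha\Lambda$ meets $\Lambda_\Gamma$. By minimality, there is a geodesic ray $(\gamma_k)$ of $\Gamma$ such that $\Lambda\subset\Lambda((y_k))$, where $y_k=\alpha^{-1}\gamma_k$. Let $j$ be large, and put $x=\varphi^j$ and $\ell=\Phi^j\ell_0=\{a,b\}$. Write $p=p_x$ and $q_k=p_{y_k}$ for the coordinates along $\ell$.

\medskip\noindent\textbf{Step 1: the orders agree.}
Apply Lemma \ref{contraction}(2) to $(\varphi^k)$, and (G4) to the markings $1$ and $y_0$. If $j$ is large in terms of $\alpha$, we get
\begin{equation}\label{start}
p(z')-p(z)\ge C\quad\Longrightarrow\quad q_0(z')-q_0(z)>10C .
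\end{equation}
Lemma \ref{contraction}(2) for the ray $(y_k)$ now gives, for all $k$,
\begin{equation}\label{order}
p(z')-p(z)\ge C\quad\Longrightarrow\quad q_k(z')-q_k(z)>-C .
\end{equation}

\medskip\noindent\textbf{Step 2: matching the times.}
Put
\[
\omega_k=\sup\{|q_k(t)-q_k(t')|\ :\ t,t'\in\hat\ell,\ |p(t)-p(t')|\le2C\}.
\]
This is finite, because $d_x$ and $d_{y_k}$ are quasi-isometric. By (G1) and \eqref{start}, $\omega_0>10C$. By Lemma \ref{contraction}(1), $\omega_k\le10C$ for large $k$. Choose $k$ with $\omega_k>10C\ge\omega_{k+1}$, and put $y=y_k$ and $q=q_k$. The steps of $(y_k)$ lie in a fixed finite set, so $\omega_k$ is uniformly bounded. Subdividing with (G1), we get
\begin{equation}\label{upper}
d_y(t,t')\le\omega_k\big(|p(t)-p(t')|+1\big)+D\qquad(t,t'\in\hat\ell).
\end{equation}

\medskip\noindent\textbf{Step 3: a point seen by both markings.}
Choose $t_1,t_2\in\hat\ell$ with $|p(t_1)-p(t_2)|\le2C$ and $q(t_2)-q(t_1)>10C$. Choose $t_*=(a,b,z_*)$ with
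\[
q(t_1)+4C\le q(t_*)\le q(t_2)-4C .
\]
By \eqref{order}, $p(t_1)-C<p(t_*)<p(t_2)+C$. So $|p(t_i)-p(t_*)|<3C$ for $i=1,2$.

Let $\{a',b'\}$ be any line with $p(a')\le p(t_*)-4C$ and $p(b')\ge p(t_*)+4C$. Applying \eqref{order} again gives
\[
q(a')<q(t_1)+C\le q(t_*)-3C\quad\text{and}\quad q(b')>q(t_2)-C\ge q(t_*)+3C .
\]
By (G3), the triple $(a',b',z_*)$ is within $D$ of $t_*$ for \emph{both} $d_x$ and $d_y$.

\medskip\noindent\textbf{Step 4: bounding the generators.}
Let $t_0\in\hat\ell$ be the image under $\Phi^j$ of the fixed triple in $\hat\ell_0$, and let $g=\Phi^j(g_i)$. Apply $(\ast)$ in the marking $x$ to the triple $t_*$, the leaves $\ell_1=\ell$ and $\ell_2=g\ell$, and the interval corresponding to $I_i$. This gives $u\in G$ such that $ut_*$ is at uniformly bounded $d_x$-distance from $t_0$ and from $gt_0$. Step 3 applies to the lines $u^{-1}\ell$ and $u^{-1}g\ell$. It gives $s,s'\in\hat\ell$ such that $s$ and $gs'$ are within $D$ of $ut_*$ for both $d_x$ and $d_y$. In particular, $d_x(t_0,s)$ and $d_x(t_0,s')$ are uniformly bounded. By \eqref{upper}, so is the right side of
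\[
d_y(t_0,gt_0)\le d_y(t_0,s)+2D+d_y(s',t_0).
\]

Thus some representative of $y^{-1}\varphi^j=\gamma_k^{-1}\alpha\varphi^j$ sends $g_1,\dots,g_m$ to elements of uniformly bounded length. Hence there is a finite set $\mathcal D\subset\Gamma\backslash\Out(G)/Z(K)$, independent of $\alpha$, that contains $\Gamma\alpha\varphi^jZ(K)$ for all large $j$. Since $\varphi$ normalizes $Z(K)$, right multiplication by $\varphi$ permutes the double cosets. An orbit of a permutation whose forward tail lies in the finite set $\mathcal D$ is periodic, and so lies entirely in $\mathcal D$. Therefore $\Gamma\alpha Z(K)\in\mathcal D$.
\end{proof}

Applying the theorem to $\varphi^{-1}$ covers the minimal sublaminations of $\Lambda^-_\varphi$. Taking $\Gamma=\langle\varphi\rangle$ gives:

\begin{corollary}\label{stabilizer}
Let $\Lambda$ be a minimal lamination of an atoroidal $\varphi$, with $\varphi\Lambda=\Lambda$ and carrier $K$. Then $\langle\varphi\rangle Z(K)$ has finite index in $\Stab(\Lambda)$. \qed
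\end{corollary}

\subsection{Periodic carriers}

The minimal invariant free factors of $\varphi\in H$ need not lie in minimal $H$-invariant ones. For example, take $F_N=A*B$, let $H$ be the stabilizer of $[A]$, and let $\varphi$ preserve both factors. So we cannot simply work in one minimal $H$-invariant factor at a time. Instead we change $\varphi$.

\begin{proposition}\label{carriers}
If $H\le\Out(G)$ contains an atoroidal element, then it contains an atoroidal element $\theta$ all of whose minimal laminations have $H$-periodic carriers.
\end{proposition}

\begin{proof}
Let $\varphi\in H$ be atoroidal. Let $n_\varphi,M_\varphi$ be the constants of \eqref{M} for the path $(\varphi^k)$, and put $\calK=\calK(M_\varphi)$. Choose $h\in H$ generic for the finite set consisting of $\calK$ and the minimal laminations of $\varphi$. By Lemma \ref{product}, the axes $(\alpha_k)$ of the elements $\theta=\varphi^nh$, $n\ge n_0$, form a flaring family. Let $C$ and $r_0$ be its constants from Lemmas \ref{contraction} and \ref{stable}. They do not depend on $n$. Fix $m$ with $3^m>\max(2C,r_0)$, and take $n>2mn_\varphi+|\calK|$ with $n\geq n_0$. A \emph{block} is a subpath of the axis formed by $n$ consecutive steps $\varphi$.

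Let $\ell$ be a leaf of a minimal sublamination of $\Lambda_\theta^+$, and put $K=K(\ell)$. The case of $\Lambda^-_\theta$ is symmetric. Let $j$ be an index in a block, at distance at least $mn_\varphi$ from its ends. Suppose that $t,t'\in\hat\ell$ have $d_j(t,t')\ge M_\varphi$. By \eqref{M} for $\varphi$, we have $d_{j\pm mn_\varphi}(t,t')\ge3^md_j(t,t')$ for one choice of sign. Lemma \ref{contraction}(1) rules out the plus sign. Hence $d_{j-mn_\varphi}(t,t')\ge r_0$. Applying this to overlaps gives
\[
K_{\alpha_j,M_\varphi}(\ell)\le K_{\alpha_{j-mn_\varphi},r_0}(\ell)=K .
\]
The reverse inclusion holds because $K=K_{\alpha_j,r}(\ell)$ for large $r$. So $\alpha_j^{-1}[K]\in\calK$.

Each block has more than $|\calK|$ consecutive such indices $j$, and along a block the classes $\alpha_j^{-1}[K]$ follow an orbit of $\varphi^{-1}$. That orbit is therefore periodic and contained in $\calK$. Thus $\alpha_j^{-1}[K]\in\calK$ for \emph{all} $j$. At a step $\alpha_{j+1}=\alpha_jh$, the element $h$ sends $\alpha_{j+1}^{-1}[K]\in\calK$ to $\alpha_j^{-1}[K]\in\calK$. Since $h$ is generic, $[K]$ has finite $H$-orbit.
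\end{proof}

\section{Hyperbolic extensions of hyperbolic groups}

\subsection{Atoroidal elements}

For free groups, the next statement is the theorem of Clay and Uyanik \cite{CU}. We include a proof for general $G$. Like theirs, it climbs through invariant free factor systems using the work of Guirardel and Horbez \cite{GH}. It is needed in Theorems \ref{main} and \ref{torsion} only when $\Gamma$ is finite.

\begin{proposition}\label{atoroidal}
If $H\le\Out(G)$ has no periodic class, then it contains an atoroidal element.
\end{proposition}

\begin{proof}
Let $G'$ be the characteristic subgroup given by Lemma \ref{structure}. The image of $E_H$ in $\Out(G')$ has no periodic class, and an automorphism that is atoroidal on $G'$ is atoroidal on $G$. So we may assume $G=G'$. Then $H$-periodic free factors are noncyclic, hence non-elementary hyperbolic. We prove the following by induction on the rank of $A$. The case $A=G$, $\calB=\emptyset$ is the proposition.

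\smallskip
\emph{Let $A$ be an $H$-periodic free factor and $\calB$ a finite set of $H$-periodic free factors. If some $\varphi\in H$ is atoroidal on each member of $\calB$, then some element of $H$ is atoroidal on each member of $\calB\cup\{A\}$.}
\smallskip

If $A$ is a surface group, put $\calF=\emptyset$. Otherwise, let $\calF$ be a maximal $H$-periodic proper free factor system of $A$ that carries the one-ended factors; it may be empty. By induction we may assume $\calF\subset\calB$. Pass to a finite index subgroup of $H$ that preserves all these conjugacy classes, and to a power of $\varphi$. We need an element that is atoroidal on $\calB$ and has no periodic class in $A$ that is \emph{nonperipheral}, meaning not conjugate into $\calF$. Let $\calS$ be the set of minimal laminations of the restrictions $\varphi|_B$, $B\in\calB$.

\medskip\noindent\textbf{Case 1: $A$ is a surface group, or $(A,\calF)$ is not one of the two types in Case 2.}
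There is a hyperbolic graph $Y$ on which $H$ acts with a loxodromic element $\psi$, and such that loxodromic elements have no nonperipheral periodic class in $A$. For a surface, this is the curve graph \cite{Iv,MM}. Otherwise it is the $\mathcal Z$-factor graph of $(A,\calF)$. Indeed, $H$ virtually preserves no nonperipheral conjugacy class and no proper $(A,\calF)$-free factor. So it contains a relatively fully irreducible, relatively atoroidal element \cite[Theorem 2]{GH}, and these are exactly the loxodromic elements \cite[Theorem 5]{GH}.

If $\varphi$ is loxodromic we are done. Otherwise, we claim that for each large $m$, the element $\varphi^n\psi^m$ is loxodromic for infinitely many $n$. Fix $o\in Y$. Recall that $g$ is loxodromic as soon as $d(o,go)$ exceeds $2(go\mid g^{-1}o)_o$ by a fixed constant.

Suppose that $\varphi$ has bounded orbits. Its powers are then uniformly bi-Lipschitz on $\partial Y$. The sequence $\varphi^n\psi^+$ cannot converge to $\psi^-$: if it did, $\varphi$ would fix $\psi^-$, and $\varphi^n\psi^+$ would stay away from $\varphi^n\psi^-=\psi^-$. So for $n$ in an infinite set, the product $(go\mid g^{-1}o)_o$ for $g=\varphi^n\psi^m$ is bounded independently of $n$ and $m$. The claim follows.

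Suppose that $\varphi$ is parabolic with fixed point $\xi$. Along a subsequence, $\varphi^{\pm n}o\to\xi$. Then $go\to\xi$ and $g^{-1}o\to\psi^{-m}\xi$, which proves the claim unless $\xi\in\{\psi^\pm\}$. In that case, the Busemann quasicharacter at $\xi$ \cite{CCMT} vanishes on the powers of $\varphi$ and not on $\psi$. For large $m$ it is therefore nonzero on $\varphi^n\psi^m$, so this element is loxodromic.

For $m$ large and sufficiently divisible, $\psi^m$ sends each member of $\calS$ to itself or outside $\calS$. By Lemma \ref{product}, $\varphi^n\psi^m$ is then atoroidal on $\calB$ for all large $n$. This finishes Case 1.

\medskip\noindent\textbf{Case 2: $A=B*B'$ with $\calF=\{B,B'\}$, or $A=B*\langle v\rangle$ with $\calF=\{B\}$.}
The Bass--Serre tree of this one-edge splitting is $H$-invariant. Let $e$ be the edge from $B$ to $B'$, or from $B$ to $vB$. After passing to finite index, each $h\in H$ has a unique representative $\Phi_h\in\Aut(A)$ that fixes $e$. In the second situation, this defines an action of $H$ on the coset $vB$. The action has no finite orbit, since $H$ has no periodic class.

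Suppose that $\theta\in H$ is atoroidal on $\calF$ and has a nonperipheral periodic class $[g]$ in $A$. Some representative of a power of $\theta$ fixes $g$, and so translates the axis of $g$. A further power, composed with conjugation by a power of $g$, fixes this axis pointwise. Conjugating $g$, we may assume that the axis contains $e$, so this representative is $\Phi_\theta^p$ for some $p\geq1$. It fixes the next edge $ue$ of the axis, and so it fixes $u$, because edge stabilizers are trivial. Either $u$ is a nontrivial element of a vertex group, which is impossible, or we are in the second situation and $u\in vB$. So $\varphi$ itself works in the first situation. In the second, it suffices to find $\theta$ that is atoroidal on $\calB$ and has no periodic point in $vB$.

Consider a family of paths $(\alpha_k)$ in $H$, with steps in a finite set, whose restrictions to $B$ flare. For $b\in B$ write $\Phi_{\alpha_k}^{-1}(vb)=vb_k$. Let $n_1$ be the time constant in \eqref{M}. Then $b_{k\pm n_1}$ differs from $\Phi_{\alpha_{k\pm n_1}^{-1}\alpha_k}(b_k)$ by a factor from a finite set. Applying \eqref{M} to pairs $t,b_kt$, with the path translated so that $\alpha_k=1$, we find $M'$ such that $|b_k|\ge M'$ implies $\max_\pm|b_{k\pm n_1}|\ge2|b_k|$. So a periodic sequence $(b_k)$ stays in the ball of radius $M'$.

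For the path $(\varphi^k)$, this shows that the set $P$ of $\varphi$-periodic points in $vB$ is finite. Choose $h$ generic for $\calS\cup P$, so that $hP\cap P=\emptyset$. By Lemma \ref{product}, the elements $\varphi^nh$ with $n$ large are atoroidal on $\calB$, and a single $M'$ serves for all their axes. Let $n$ also exceed the cardinality of the ball of radius $M'$. If $\varphi^nh$ had a periodic point $vb$, then $(b_k)$ would repeat within each block of $n$ steps $\varphi$. All the $vb_k$ would then lie in $P$, contradicting $hP\cap P=\emptyset$.
\end{proof}

\subsection{General position}

If $\Gamma$ has hyperbolic extension, then its infinite order elements are atoroidal, since $E_\Gamma$ contains no $\ZZ^2$. For such an element $\gamma$ we have $\Lambda_\gamma\subset\Lambda_\Gamma$, because $(\gamma^k)$ is a quasigeodesic in $\Gamma$.

\begin{proposition}\label{position}
Suppose that finitely many nontrivial subgroups of $H$ have hyperbolic extension and satisfy \textup{(a)} and \textup{(b)} of Theorem \ref{torsion}. Then there is an atoroidal $\theta\in H$ such that, for each of these subgroups $\Gamma$,
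\[
\Lambda_\theta\cap\Lambda_\Gamma=\emptyset\qquad\text{and}\qquad\gamma\Lambda_\theta\cap\Lambda_\theta=\emptyset\quad\text{for all }\gamma\in\Gamma\setminus\{1\}.
\]
\end{proposition}

\begin{proof}
Throughout, $\Gamma$ ranges over the given subgroups. Condition (a) for cyclic $A$ shows that $H$ has no periodic class. By Propositions \ref{atoroidal} and \ref{carriers}, there is an atoroidal $\theta\in H$ whose minimal laminations $\Lambda_1,\dots,\Lambda_l$ have $H$-periodic carriers $K_1,\dots,K_l$. We show that a conjugate of $\theta$ works.

Let $H_0$ be a finite index normal subgroup of $H$ that fixes each $[K_i]$. Null sets refer to Lemma \ref{null} for $H_0$. Replace $\theta$ by a power that lies in $H_0$ and fixes each $\Lambda_i$. Put $Z_i=H\cap Z(K_i)$, which is normalized by $H_0$. Each $\Lambda_i$ has infinite $H$-orbit, since otherwise $H|_{K_i}$ would be virtually cyclic by Corollary \ref{stabilizer}. Hence
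\begin{equation}\label{atoms}
\{h\in H_0\mid h\Lambda_i\in\calS\}\text{ is null for every finite set $\calS$ of laminations.}
\end{equation}

\medskip\noindent\textbf{Step 1: the set $N=\{h\in H_0\mid h\Lambda_\theta\text{ meets some }\Lambda_\Gamma\}$ is null.}
If $h\Lambda_\theta$ meets the lamination of a ray of $\Gamma$, then the intersection contains some $h\Lambda_i$. By Theorem \ref{rigidity}, $h$ then lies in one of finitely many double cosets $\Gamma\beta Z(K_i)$, where we may take $\beta\in H_0$. If $h=\gamma\beta z$, then $z\in Z_i$ and $\gamma$ fixes $[K_i]$. So $h$ lies in the coset $(\Gamma\cap H_{K_i})Z_i\beta$. By (a), this is a coset of an infinite index subgroup. Thus $N$ is null.

After conjugating $\theta$ by an element of $H_0\setminus N$, we may assume that $\Lambda_\theta\cap\Lambda_\Gamma=\emptyset$ for each $\Gamma$. Everything above applies to the new $\theta$, and we redefine $\Lambda_i$ and $N$ accordingly.

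\medskip\noindent\textbf{Step 2: for $\gamma\in\Gamma\setminus\{1\}$, the set $N_\gamma=\{h\in H_0\mid\gamma h\Lambda_\theta\cap h\Lambda_\theta\ne\emptyset\}$ is null.}
It suffices to fix $i,j$ and treat the set of $h$ with $\gamma h\Lambda_i=h\Lambda_j$. The group $H_0$ acts on $H/Z_i$ by conjugation. Let $\Omega$ be the orbit of $\gamma Z_i$. For $\omega\in\Omega$ put
\[
Y_\omega=\{h\in H_0\mid\omega h\Lambda_i=h\Lambda_j\}.
\]
This makes sense by Lemma \ref{trivial}, since $h\Lambda_i$ has carrier $K_i$. Also $sY_\omega=Y_{s\omega s^{-1}}$. We check the hypotheses of Lemma \ref{null}(2).

First, $\Omega$ is infinite. Otherwise there is a finite index normal subgroup $H_1$ of $H$, contained in $H_0$, with $\gamma^{-1}s\gamma s^{-1}\in Z_i$ for all $s\in H_1$. By (b), $\gamma$ has infinite order. Conjugating by powers of $\gamma$, we see that these commutators lie in $Z'=\bigcap_{a\in\ZZ}\gamma^aZ_i\gamma^{-a}$. This group is normalized by $\gamma$ and by $H_1$. So $\gamma$ commutes modulo $Z'$ with a power $\theta^p\in H_1$. As $Z'$ fixes $\Lambda_i$, we get $\theta^p\gamma^a\Lambda_i=\gamma^a\Lambda_i$ for all $a$. By Lemma \ref{periodic}, every $\gamma^a\Lambda_i$ is one of $\Lambda_1,\dots,\Lambda_l$. So $\Lambda_i$ is $\gamma$-periodic, and the same lemma gives $\Lambda_i\subset\Lambda_\gamma\subset\Lambda_\Gamma$. This contradicts the choice of $\theta$.

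Second, let $k=[\Stab_H(\Lambda_i):\langle\theta\rangle Z_i]$, which is finite by Corollary \ref{stabilizer}. Fix $h\in H_0$. By \eqref{atoms} and Lemma \ref{periodic}, for $h'$ outside a null set the lamination $h'\Lambda_i$ is not periodic under $h\theta h^{-1}$. For such $h'$, the group $S=\Stab_H(h\Lambda_i)\cap\Stab_H(h'\Lambda_i)$ contains $Z_i$ and contains no nontrivial power of $h\theta h^{-1}$. Hence $|S/Z_i|\le k$. If $h,h'\in Y_\omega\cap Y_{\omega'}$, then $\omega^{-1}\omega'\subset S$. So at most $k$ indices $\omega$ have $h,h'\in Y_\omega$, and Lemma \ref{null} applies.

\medskip\noindent\textbf{Step 3: reduction to finitely many $\gamma$.}
The measure $\mean$ is only finitely additive, so Step 2 does not yet finish the proof. We use an argument modeled on \cite{AMS}.

By Lemma \ref{periodic}, $\Lambda_i$ supports a $\theta$-periodic point $[\mu_i]\in\PCurr(G)$. Its orbit under $\Stab_H(\Lambda_i)$ is finite, by Corollary \ref{stabilizer} and Lemma \ref{trivial}. So the set $\calC$ of $H$-translates of the points $[\mu_i]$ whose support is one of $\Lambda_1,\dots,\Lambda_l$ is finite. By construction,
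\begin{equation}\label{detect}
s\in H\text{ and }s\Lambda_\theta\cap\Lambda_\theta\ne\emptyset\quad\Longrightarrow\quad s\calC\cap\calC\ne\emptyset .
\end{equation}

By Lemma \ref{support}, $\Delta_\theta^+$ is disjoint from each $\Delta_\Gamma$. By Lemma \ref{NS}, it has a neighborhood $U$ such that only finitely many elements $\gamma$ of the groups $\Gamma$ satisfy $\gamma U\cap U\ne\emptyset$. Let $F$ be the set of the nontrivial ones. Put
\[
W=\{h\in H_0\mid h\calC\subset U\}.
\]

We claim that $W$ is not null. Put $r=|\calC|+1$. By \eqref{atoms}, there are $h_1,\dots,h_r\in H_0$ such that the laminations $h_a\Lambda_\theta$ are pairwise disjoint. The compact sets $h_a\Delta^-_\theta$ are then pairwise disjoint. So $\Delta_\theta^-$ has a neighborhood $V$ such that the sets $h_aV$ are pairwise disjoint. Choose $n$ with $\theta^n(\PCurr(G)\setminus V)\subset U$. For any $h\in H_0$, the set $h\calC$ misses some $h_aV$, and then $\theta^nh_a^{-1}h\in W$. Thus finitely many left translates of $W$ cover $H_0$, which proves the claim.

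Choose $h\in W$ outside the null set $N\cup\bigcup_{\gamma\in F}N_\gamma$. Then $h\Lambda_\theta$ misses each $\Lambda_\Gamma$. Suppose that $\gamma h\Lambda_\theta$ meets $h\Lambda_\theta$ for some $\gamma\in\Gamma\setminus\{1\}$. By \eqref{detect} with $s=h^{-1}\gamma h$, the set $\gamma U$ meets $U$. So $\gamma\in F$, which contradicts $h\notin N_\gamma$. Therefore $h\theta h^{-1}$ has the required properties.
\end{proof}

\subsection{Ping-pong}

\begin{proof}[Proof of Theorem \ref{torsion}]
Suppose that $\Gamma'=\Gamma*\langle\psi\rangle\le H$ has hyperbolic extension, and let $A$ be $H$-periodic. The group $A$ has an element of infinite order, so $Z(A)$ contains no atoroidal element. Thus $\Gamma'\cap Z(A)$ is a torsion subgroup of the hyperbolic group $\Gamma'$, and is finite. So a finite index subgroup of $\Gamma'$ maps to $H|_A$ with finite kernel. Now $\Gamma$ has infinite index in $\Gamma'$, and $\Gamma'$ is not virtually cyclic when $\Gamma\neq1$. This gives (a). Condition (b) holds because $\gamma^{-1}\psi^p\gamma\psi^{-p}$ has infinite order for $\gamma\ne1$ and $p\ne0$.

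Conversely, let $\Gamma_1$ and $\Gamma_2$, possibly equal, satisfy (a) and (b). Let $\theta$ be given by Proposition \ref{position}. Take disjoint alphabets that represent finite symmetric generating sets of $\Gamma_1$ and $\Gamma_2$, together with two more letters $\theta^{\pm1}$. Let $\calP$ be the closure of the set of shifts of the words
\[
\cdots\theta^{\epsilon}\theta^{\epsilon}\;\sigma\;\theta^{\epsilon'}\theta^{\epsilon'}\cdots,
\]
where $\epsilon,\epsilon'\in\{\pm1\}$ and $\sigma$ is a nonempty geodesic word in $\Gamma_1$ or in $\Gamma_2$.

No nonzero current is bounded along a word of $\calP$. For a displayed word, with $\sigma$ representing $\gamma\ne1$, Lemma \ref{support} would put the support of such a current in $\Lambda_\theta\cap\gamma\Lambda_\theta=\emptyset$. For a word made of a $\theta^{\pm1}$-ray and a geodesic ray of $\Gamma_i$, the support would lie in $\Lambda_\theta\cap\Lambda_{\Gamma_i}=\emptyset$. The remaining words are bi-infinite geodesics of $\langle\theta\rangle$ or of $\Gamma_i$, and these flare.

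Let $w$ be given by Lemma \ref{compact}, and put $\psi=\theta^n$ with $n>2w$. Consider words in which nonempty geodesic words of the $\Gamma_i$ alternate with runs of at least $n$ equal letters $\theta^{\pm1}$. Each of their subwords of length $2w$ occurs in $\calP$, so they form a flaring family.

A geodesic word of the abstract free product $\Gamma_1*\langle\psi\rangle$ becomes a word of this family when $\psi$ is spelled as $\theta^n$. By \eqref{strong}, the images in $\Out(G)$ of the geodesics of $\Gamma_1*\langle\psi\rangle$ flare. The map $\Gamma_1*\langle\psi\rangle\to\Out(G)$ is therefore injective. Indeed, a nontrivial element of its kernel would not be conjugate into $\Gamma_1$. It would then translate a bi-infinite geodesic, along whose image every current is bounded. The free product is hyperbolic, so it has hyperbolic extension by Proposition \ref{criterion}.

For $\Gamma_1*\psi\Gamma_2\psi^{-1}$, take a geodesic word of $\Gamma_1*\Gamma_2$, and insert $\theta^n$ before and $\theta^{-n}$ after each $\Gamma_2$-syllable. The result again lies in the flaring family. The vertices of the image of the geodesic occur along it in order, up to right multiplication by $\psi$. The same argument applies.
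\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{alternative}]
The first paragraph of the preceding proof shows that (2) excludes (1), also when $\Gamma$ is trivial. Suppose that (1) fails. If $\Gamma$ is trivial, then $H$ has no periodic class, and Proposition \ref{atoroidal} gives (2). Otherwise $\Gamma$ is infinite and torsion-free. Condition (b) is then vacuous. For $H$-periodic $A$, the group $\Gamma|_A$ is infinite, because $\Gamma\cap Z(A)$ is trivial. It has infinite index in $H|_A$, so $H|_A$ is not virtually cyclic. Thus (a) holds, and Theorem \ref{torsion} gives (2).

If no $H|_A$ is virtually cyclic, then (1) fails for the trivial group, and for $\langle\varphi\rangle$ whenever $\varphi\in H$ is atoroidal. So atoroidal elements exist, and each belongs to a basis of a copy of $F_2$ with hyperbolic extension. The converse is condition (a) of Theorem \ref{torsion}.
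\end{proof}

\begin{proposition}\label{factor}
Suppose that $G$ is torsion-free and that $H$ has an atoroidal element. If the obstruction $A$ in Theorem \ref{main}\textup{(1)} or in Corollary \ref{alternative} exists, then it can be taken to be a minimal $H$-periodic free factor.
\end{proposition}

\begin{proof}
The group $A$ is noncyclic, since $H$ has no periodic class. The smallest free factor $B$ containing $A$ is $H$-periodic, and it is freely indecomposable relative to $A$. Suppose that infinitely many outer automorphisms of $B$ are trivial on $A$. Then $B$ splits over $\ZZ$ relative to $A$ \cite{GL15}. So the canonical cyclic JSJ decomposition of $B$ relative to $A$ \cite{GL17} is nontrivial, and its edge groups give a periodic class of $H$. This is impossible. Hence $Z(B)$ has finite index in $Z(A)$, and $B$ is also an obstruction. So is every $H$-periodic free factor $B'\le B$, since $Z(B)\le Z(B')$.
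\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
We may assume that both groups are nontrivial. We check (a) and (b) for $H=\Out(F_N)$. An $H$-periodic subgroup $A$ is periodic under a fully irreducible atoroidal element. It therefore carries the attracting lamination of that element, and so has finite index in $F_N$ \cite[Proposition 2.4]{BFH}. Roots in $F_N$ are unique, so $Z(A)$ is trivial. Condition (a) holds because $\Out(F_N)$ is not virtually cyclic and has infinite order elements that are not atoroidal. Condition (b) holds because $\Out(F_N)$ embeds in its abstract commensurator \cite{HW}, so that no nontrivial element centralizes a finite index subgroup. Now apply Theorem \ref{torsion}.
\end{proof}

\end{document}
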